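\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Ergodic properties of symmetric golden maps: a short proof by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta$ be the golden mean. Dajani and Sanderson showed that each skewed symmetric golden map $T_\alpha$, $1<\alpha\le\beta$, has a unique invariant probability density, that this density is a step function for almost every $\alpha$, and that the typical frequency of the digit $0$ is continuous in $\alpha$ with maximum $3/4$ on $[1/2+1/\beta,1+1/\beta^2]$. We give a short proof of their two main theorems which needs no classification of matching words. The deviation of the frequency from $3/4$ is expressed as a series along one orbit of a fixed map with three linear branches, and every negative term of this series is cancelled by the next term.
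\end{abstract}

\maketitle

\section{Introduction}\label{intro}

When the digit $-1$ is allowed alongside $0$ and $1$, a number has many expansions in a given base, and it is natural to look for an algorithm which produces as many zeros as possible. If the algorithm is an expanding interval map, the typical proportion of zeros is the mass of one interval under an invariant measure. One must then compare these masses across a family of maps.

For base $2$, the comparison was made by Dajani and Kalle \cite{DK}. In their family of symmetric doubling maps the frequency of $0$ is at most $2/3$, with equality precisely on the parameter interval $[6/5,3/2]$. Dajani and Sanderson \cite{DS} treated the base $\beta=(1+\sqrt5)/2$, for which $\beta^2=\beta+1$. Put
\[J_{-1}:=[-1,-1/\beta),\qquad J_0:=[-1/\beta,1/\beta],\qquad J_1:=(1/\beta,1],\]
and let $t(x):=i$ for $x\in J_i$. Their \textit{skewed symmetric golden maps} $T_\alpha:[-1,1]\to[-1,1]$, $\alpha\in[1,\beta]$, are
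\[T_\alpha(x):=\beta^{1+|t(x)|}x-t(x)\beta\alpha,\]
and the \textit{$T_\alpha$-expansion} of $x$ is the digit sequence $(t(T_\alpha^n(x)))_{n\ge0}$. We write $\lambda$ for Lebesgue measure. The purpose of this article is to give a simpler proof of the two main results of \cite{DS}:

\begin{thm}\label{measure_thm}
Let $\alpha\in(1,\beta]$. Exactly one $T_\alpha$-invariant probability measure $\mu_\alpha$ is absolutely continuous with respect to $\lambda$. It is ergodic and equivalent to $\lambda$. There are countably many disjoint open intervals $I_{\mathbf d}$, $\mathbf d\in\mathcal M$, whose union has full measure in $[1,\beta]$, such that for $\alpha\in I_{\mathbf d}$ the density of $\mu_\alpha$ is a step function whose number of jumps has a finite bound depending only on $\mathbf d$.
\end{thm}

\begin{thm}\label{freq_thm}
For each $\alpha\in[1,\beta]$, the digit $0$ has the same asymptotic frequency $\mathfrak f(\alpha)$ in $\lambda$-a.e.\ $T_\alpha$-expansion. The function $\mathfrak f$ is continuous on $[1,\beta]$, and on each $I_{\mathbf d}$ it is constant or strictly monotone. Moreover, $\mathfrak f(\alpha)\le3/4$, with equality if and only if $\alpha\in[1/2+1/\beta,1+1/\beta^2]$.
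\end{thm}

The intervals $I_{\mathbf d}$ arise from \textit{matching}, the merging of the two orbits which issue from a discontinuity; see \cite{BCK,BCMP,DK} for this phenomenon in other piecewise linear families. The proof in \cite{DS}, the only one known to us, classifies by lexicographic conditions the digit words which can precede matching and computes the endpoints of the corresponding intervals. It then arranges these intervals in cascades, bounds the frequency on cascades by a long combinatorial estimate, and reaches the remaining parameters by approximation.

These steps have independent interest, but we shall see that neither theorem requires them, and we do not reprove them. Instead, we describe the two orbits before matching by the single orbit of $1/\alpha$ under a map $Q$ which does not depend on $\alpha$. Up to a positive factor, $3/4-\mathfrak f(\alpha)$ is a weighted sum of signed distances from points of this orbit to a fixed point of $Q$. The slope at the fixed point is $-\beta^2$ and the relevant weights decrease by the factor $\beta^{-2}$, so each negative term is followed by its exact opposite. This gives the bound and its equality case for matching and non-matching parameters at once.

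Several ingredients are borrowed. The passage to a map of constant slope is from \cite{DS}, and our Lemma \ref{block_lem} is a version, with positions recorded, of the graph of orbit differences in \cite[\S2.1]{DS}. The map $Q$ plays the part of the doubling and tent maps in \cite{DK}, whose argument for almost sure matching we follow. The density is the Parry-type series (cf.\ \cite{P}) which \cite{DS} obtains from Kopf \cite{K}; here it is verified directly. Monotonicity is deduced from affine dependence on the parameter, as in \cite{BCMP,DK,DS}. Finally, the plateau has an earlier counterpart in the work of Frougny and Steiner \cite{FS}; see also \cite{KS}. They show that finite golden mean expansions with the fewest non-zero digits have on average one such digit in five, and are generated by a branching map which offers a choice of digit when $\beta/(\beta^2+1)<|y|<2/(\beta^2+1)$. Apart from its endpoints, this is the range of $1/(\alpha\beta)$ on the plateau. Their result suggested our cancellation argument, although it is not used in the proof.

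Besides textbook ergodic theory, we use only the following consequence of the theorem of Lasota and Yorke \cite[Theorem 1]{LY}:
\begin{itemize}
\item[(LY)] If a map $T$ of a compact interval has finitely many linear branches and $\inf|T'|>1$, then the density of any finite, absolutely continuous $T$-invariant measure agrees a.e.\ with a function of bounded variation.
\end{itemize}

In \S\ref{golden} we introduce the maps of constant slope, prove that they have matching almost everywhere (\S\ref{ae}) and define the intervals $I_{\mathbf d}$ (\S\ref{words}). Theorem \ref{measure_thm} is proved in \S\ref{measures}. Continuity and monotonicity of $\mathfrak f$ are the subject of \S\ref{frequencies}, and its maximum is found in \S\ref{maximum}.

\section{Symmetric golden maps}\label{golden}

Unless stated otherwise, $\alpha\in(1,\beta]$. Set
\[a:=1/\alpha\in[1/\beta,1),\qquad b:=a/\beta,\qquad C:=[-b,b],\qquad D:=[-a,a]\setminus C.\]
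We work in the coordinate $y=ax$. The digit $s(y):=t(\alpha y)$ is $0$ on $C$ and is the sign of $y$ on $D$. Define the odd map $R:[-a,a]\to[-a,a]$ by
\[R(y):=\beta y-s(y);\]
this is the \textit{symmetric golden map} $S_\alpha$ of \cite{DS} in the new coordinate. Since $a+b=\beta a\ge1$ and $a<1$, we have
\begin{equation}\label{basic}
1-a\le b,\qquad R(D)\subset C\qquad\text{and}\qquad b<1/\beta<1-b/\beta.
\end{equation}
In particular, the rescaled map $\widetilde T(y):=aT_\alpha(\alpha y)$ equals $R$ on $C$ and $R^2$ on $D$.

The one-sided limits of $R$ at $b$ are $a-1$ and $a$. Denote their orbits by
\[p_n:=R^n(a-1)\qquad\text{and}\qquad q_n:=R^n(a),\qquad n\ge0.\]

\begin{defn}
The \textit{matching index} is $m=m(\alpha):=\inf\{n\ |\ p_n=q_n\}\in\mathbb N\cup\{\infty\}$. If $m<\infty$, the \textit{matching word} of $\alpha$ is $\mathbf d:=s(q_0)\cdots s(q_{m-1})$. The countable set of all matching words is denoted $\mathcal M$.
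\end{defn}

\subsection{Matching almost everywhere}\label{ae}

The two orbits start at distance $1$, and we follow them until they merge or are again at distance $1$. Their new position is described by the map $Q:[1/2,1]\to[1/2,1]$,
\[Q(r):=\begin{cases}
\beta^3r-\beta, & r\in[1/2,1/\beta],\\
\beta^2(1-r), & r\in[1/\beta,\beta/2],\\
\beta^2r-\beta, & r\in[\beta/2,1],
\end{cases}\]
each of whose three branches is onto; see Figure \ref{Q_pic}. Let
\[X:=\{r\in[1/2,a]\ |\ 1-r\le b\},\]
so that $a\in X$ by (\ref{basic}). We say that $r\in X$ has \textit{type} I if $r\le b$, \textit{type} II if $r\ge1-b/\beta$, and \textit{type} III if $b<r<1-b/\beta$.

\begin{figure}[t]
\begin{tikzpicture}[scale=9]
\draw (.5,.5) rectangle (1,1);
\draw[dotted] (.5,.5)--(1,1);
\draw[thick,blue] (.5,.5)--(.618,1)--(.809,.5)--(1,1);
\draw[dashed] (.5,.7236)--(.8944,.7236)--(.8944,.5);
\draw[dashed] (.7236,.7236)--(.7236,.5);
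\draw[dotted] (.618,.5)--(.618,1);
\node[below] at (.5,.5) {\small $\frac12$};
\node[below] at (.618,.5) {\small $\frac1\beta$};
\node[below] at (.7236,.5) {\small $\theta$};
\node[below] at (.809,.5) {\small $\frac\beta2$};
\node[below] at (.8944,.5) {\small $\eta$};
\node[below] at (1,.5) {\small $1$};
\node[left] at (.5,.7236) {\small $\theta$};
\node[left] at (.5,1) {\small $1$};
\end{tikzpicture}
\caption{The map $Q$. The frequency of $0$ will be maximal exactly when $1/\alpha$ lies between the fixed point $\theta=\beta/\sqrt5$ and its preimage $\eta=2/\sqrt5$.}
\label{Q_pic}
\end{figure}

\begin{lem}\label{block_lem}
Let $r\in X$. According to the type of $r$, the pair $(r-1,r)$ moves under $R\times R$ as follows:
\begin{alignat*}{3}
&\mathrm{I}: &\quad&(r-1,r)\mapsto(\underline{\beta r-\beta},\underline{\beta r})\mapsto(\beta^2r-\beta,\beta^2r-1)\mapsto(u-1,u), &\qquad u&=\beta^3r-\beta;\\
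&\mathrm{II}: &&(r-1,\underline{r})\mapsto(\beta r-\beta,\beta r-1)\mapsto(u-1,u), & u&=\beta^2r-\beta;\\
&\mathrm{III}: &&(r-1,\underline{r})\mapsto(\underline{\beta r-\beta},\beta r-1)\mapsto(u,u), & u&=\beta^2r-\beta.
\end{alignat*}
In every pair but the last of each row, the underlined entries lie in $D$ and the others in $C$. For types $\mathrm I$ and $\mathrm{II}$, we have $\max\{u,1-u\}=Q(r)\in X$.
\end{lem}
\begin{proof}
The arrows follow from $\beta^2=\beta+1$ once the entries are located. The first pair is located by the definitions of $X$ and of the types, and the image of an underlined entry lies in $C$ by (\ref{basic}). For type I, both entries of the second pair lie in $D$, because $\beta r\ge\beta-\beta r\ge\beta-a>1/\beta>b$. For the other types, $\beta r-\beta\in C$ if and only if $r\ge1-b/\beta$.

For type I we have $r<1/\beta$ and $u\ge\beta^3/2-\beta=1/2$, while for type II we have $r>1/\beta$ and $1-u=\beta^2(1-r)$. In both cases $\max\{u,1-u\}=Q(r)$, and $Q(r)\le a$ because $u-1,u\in[-a,a]$. It remains to check that $1-Q(r)\le b$. This is clear if $b\ge1/2$. Otherwise, $\beta^3=2\beta+1$ gives
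\[1-Q(r)\le u\le\beta^3b-\beta=b+\beta(2b-1)<b.\qedhere\]
\end{proof}

Put $r_0:=a$ and $n_0:=0$. If $r_k$ has type I or II, let $r_{k+1}:=Q(r_k)$, and let $n_{k+1}:=n_k+3$ or $n_{k+1}:=n_k+2$, respectively. If $r_k$ has type III, the sequence $(r_k)$ ends and we set $n_{k+1}:=\infty$. The times $n_k\le n<n_{k+1}$ form the $k$th \textit{block}.

As $R$ is odd, $R\times R$ commutes with the reflection $(p,q)\mapsto(-q,-p)$. By induction, $(p_{n_k},q_{n_k})$ is $(r_k-1,r_k)$ or its reflection, and during the $k$th block $(p_n,q_n)$ follows the corresponding row of Lemma \ref{block_lem} or its reflection. Hence $p_n\le q_n$ for all $n$, and we may put
\[K_n:=[p_n,q_n].\]
Moreover, $m(\alpha)<\infty$ if and only if some $r_k$ has type III, in which case $m(\alpha)=n_k+2$.

\begin{prop}\label{ae_prop}
We have $m(\alpha)<\infty$ for $\lambda$-a.e.\ $\alpha\in(1,\beta]$.
\end{prop}
\begin{proof}
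The branches of $Q$ are linear and onto, so Lebesgue measure on $[1/2,1]$ is invariant and ergodic for $Q$. Thus $\sup_kQ^k(a)=1$ for a.e.\ $a$. If $m(\alpha)=\infty$, however, then $Q^k(a)=r_k\le a<1$ for every $k$.
\end{proof}

\subsection{Matching words and intervals}\label{words}

\begin{prop}\label{interval_prop}
The parameters with a given matching word $\mathbf d=d_1\cdots d_m$ form an interval. On this interval, for each $n<m$, the digits $s(p_n)$ and $s(q_n)$ are constant, and $p_n$ and $q_n$ are affine functions of $a$.
\end{prop}
\begin{proof}
We first note that $\mathbf d$ determines $\mathbf e=e_1\cdots e_m:=s(p_0)\cdots s(p_{m-1})$. Write $\bar1$ for $-1$. By Lemma \ref{block_lem}, each block but the last contributes $(010,0\bar10)$, $(10,00)$ or $(00,\bar10)$ to $(\mathbf d,\mathbf e)$, and the last contributes $(10,0\bar1)$ or $(01,\bar10)$. None of $010$, $10$, $00$ is a prefix of another, so these contributions can be read off from $\mathbf d$.

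Now, for arbitrary $a$, define $\hat p_0:=a-1$, $\hat q_0:=a$, $\hat p_n:=\beta\hat p_{n-1}-e_n$ and $\hat q_n:=\beta\hat q_{n-1}-d_n$ for $1\le n\le m$. These are affine in $a$. The difference $\hat q_n-\hat p_n$ does not depend on $a$, so it first vanishes at $n=m$. Therefore $\alpha$ has matching word $\mathbf d$ if and only if
\[\hat p_n\in aJ_{e_{n+1}}\quad\text{and}\quad\hat q_n\in aJ_{d_{n+1}}\qquad\text{for all }0\le n<m,\]
and then $p_n=\hat p_n$ and $q_n=\hat q_n$. These conditions are linear inequalities in $a$, so they define an interval.
\end{proof}

Let $I_{\mathbf d}$ be the interior of the interval of parameters $\alpha$ with matching word $\mathbf d$. Up to endpoints, this is how matching intervals are defined in \cite{DS}. The $I_{\mathbf d}$ are disjoint, and by Proposition \ref{ae_prop} their union has full measure in $[1,\beta]$.

\section{Invariant measures and frequencies of digits}

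We first dispose of $\alpha=1$. On each of $[-1,0]$ and $[0,1]$, the map $T_1$ has two linear branches which are onto up to endpoints, so Lebesgue measure on each half is invariant and ergodic. Consequently $\mu_1:=\lambda/2$ is the only absolutely continuous $T_1$-invariant probability measure which is symmetric about $0$, and the digit $0$ has frequency $\mu_1(J_0)=1/\beta$ in a.e.\ $T_1$-expansion.

\subsection{Invariant measures}\label{measures}

For $\alpha\in(1,\beta]$, define a finite measure $\rho$ and a function $h$ on $[-a,a]$ by
\[\rho(A):=\sum_{n\ge0}\beta^{-n}\lambda(A\cap K_n)\qquad\text{and}\qquad h:=\sum_{n\ge0}\beta^{-n}(1_{K_n}+1_{-K_n}).\]
Thus $\nu:=h\,d\lambda$ is the sum of $\rho$ and its mirror image. Since $K_0\supset[0,a]$ and $\sum_n\beta^{-n}=\beta^2$, we have $1\le h\le2\beta^2$. Let $\mu_\alpha$ be the probability measure on $[-1,1]$ whose density $g_\alpha(x)$ is proportional to $h(bx)$. Then $g_\alpha$ is even and
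\begin{equation}\label{bounds}
1/(4\beta^2)\le g_\alpha\le\beta^2.
\end{equation}

\begin{prop}\label{inv_prop}
The measure $\mu_\alpha$ is $T_\alpha$-invariant, and
\begin{equation}\label{freq}
\mu_\alpha(J_0)=1-\frac{\rho(D)}{\rho(C)}.
\end{equation}
\end{prop}
\begin{proof}
We first show that $\nu$ is $R$-invariant. Let $\phi$ be continuous and even on $[-a,a]$, let $\Phi$ be its odd primitive, and put $c:=\int_{K_0}\phi\,d\lambda=\Phi(a)-\Phi(a-1)$. The odd function $\Phi\circ R+cs$ is continuous, by the choice of $c$, and has derivative $\beta\,\phi\circ R$ away from $\pm b$. Hence
\[\beta\int_{K_n}\phi\circ R\,d\lambda=\int_{K_{n+1}}\phi\,d\lambda+c\,\big(s(q_n)-s(p_n)\big).\]
Multiplying by $\beta^{-n-1}$ and summing over $n\ge0$ gives $\int\phi\circ R\,d\rho=\int\phi\,d\rho+\kappa c$, with $\kappa$ independent of $\phi$. The choice $\phi=1$ shows that $\kappa=0$. As $\phi$ and $\phi\circ R$ are even, it follows that $\int\phi\circ R\,d\nu=\int\phi\,d\nu$. For odd $\phi$ both of these integrals vanish, so $R_*\nu=\nu$.

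Let $\nu_C$ and $\nu_D$ be the restrictions of $\nu$ to $C$ and $D$, and put
\[\tilde\mu:=R_*\nu_C=\nu-R_*\nu_D=(\nu_C-R_*\nu_D)+\nu_D.\]
Since $R(D)\subset C$, the two summands on the right are the restrictions of $\tilde\mu$ to $C$ and $D$. Therefore
\[\widetilde T_*\tilde\mu=R_*(\nu_C-R_*\nu_D)+R^2_*\nu_D=\tilde\mu.\]
The density of $\tilde\mu$ is $h(y/\beta)/\beta$, so normalising $\tilde\mu$ and returning to the coordinate $x$ gives $\mu_\alpha$. Finally, $\tilde\mu$ has total mass $\nu(C)=2\rho(C)$, and $\tilde\mu(D)=\nu(D)=2\rho(D)$. This proves (\ref{freq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure_thm}]
By (\ref{bounds}), $\mu_\alpha$ is equivalent to $\lambda$. For ergodicity we use bounded variation in the manner of Li and Yorke \cite{LiY}. Let $A$ be a Borel set with $T_\alpha^{-1}(A)=A$. By (LY), $1_Ag_\alpha$ agrees a.e.\ with a function which has a right limit at $0$. In view of (\ref{bounds}), either $A$ or its complement then contains almost all of some interval $(0,\varepsilon)$; we may assume that $A$ does. As $T_\alpha(x)=\beta x$ on $J_0$, the set $A$ contains almost all of $(0,1)$. It therefore contains almost all of $T_\alpha(J_1)\supset(\beta(1-\alpha),0)$, and hence of $(-1,0)$. So $\mu_\alpha$ is ergodic. Any absolutely continuous invariant probability measure is absolutely continuous with respect to the ergodic measure $\mu_\alpha$, and thus equals it.

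If $\alpha\in I_{\mathbf d}$ and $\mathbf d$ has length $m$, then $K_n$ is a single point for $n\ge m$. So $g_\alpha$ agrees a.e.\ with a step function having at most $4m$ jumps.
\end{proof}

\subsection{Frequencies of digits}\label{frequencies}

By Birkhoff's ergodic theorem, the digit $0$ has frequency $\mathfrak f(\alpha):=\mu_\alpha(J_0)$ in $\lambda$-a.e.\ $T_\alpha$-expansion. We have seen that this also holds for $\alpha=1$.

\begin{prop}\label{cont_prop}
The function $\mathfrak f$ is continuous on $[1,\beta]$, and is constant or strictly monotone on each $I_{\mathbf d}$.
\end{prop}
\begin{proof}
Let $\alpha_j\to\alpha$ in $[1,\beta]$, and let $\mu$ be any weak limit point of $(\mu_{\alpha_j})$. Then $\mu$ is a symmetric probability measure, and $\mu\le\beta^2\lambda$ by (\ref{bounds}). For continuous $\phi$, the functions $\phi\circ T_{\alpha_j}$ converge uniformly to $\phi\circ T_\alpha$, which is bounded and continuous outside the $\mu$-null set $\{\pm1/\beta\}$. We may thus pass to the limit in $\int\phi\circ T_{\alpha_j}\,d\mu_{\alpha_j}=\int\phi\,d\mu_{\alpha_j}$ and conclude that $\mu$ is $T_\alpha$-invariant. Uniqueness (among symmetric measures, if $\alpha=1$) gives $\mu=\mu_\alpha$. Hence $\mu_{\alpha_j}\to\mu_\alpha$ weakly, and $\mu_{\alpha_j}(J_0)\to\mu_\alpha(J_0)$ because $\mu_\alpha(\partial J_0)=0$.

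On $I_{\mathbf d}$, only the $K_n$ with $n<m$ contribute to $\rho$. By Proposition \ref{interval_prop}, each of their endpoints is affine in $a$ and stays in one of $[-a,-b)$, $C$ and $(b,a]$. So $\rho(D)$ and $\rho(C)>0$ are affine in $a$. By (\ref{freq}), $\mathfrak f$ is a quotient of affine functions of $a=1/\alpha$, and is therefore constant or strictly monotone.
\end{proof}

\subsection{Maximal frequency of zero}\label{maximum}

For $\alpha\in(1,\beta]$, equation (\ref{freq}) can be rewritten as
\begin{equation}\label{excess}
\mathfrak f(\alpha)=\frac34-\frac{5E}{4\rho(C)},\qquad\text{where}\qquad E:=\rho(D)-\frac15\rho([-a,a]).
\end{equation}
We must determine the sign of $E$. The reciprocals of $1+1/\beta^2=\sqrt5/\beta$ and $1/2+1/\beta=\sqrt5/2$ are
\[\theta:=\beta/\sqrt5\qquad\text{and}\qquad\eta:=2/\sqrt5.\]
They satisfy $1/\beta<\theta<\beta/2<\eta<1$ and
\begin{equation}\label{fixed}
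\beta^2(1-\theta)=\theta=\beta^2\eta-\beta.
\end{equation}
Thus $Q(\theta)=Q(\eta)=\theta$, and $Q\le\theta$ on $[\theta,\eta]$.

\begin{lem}\label{series_lem}
Let $c_k:=\beta^{-n_k}(r_k-\theta)$ if $r_k$ has type $\mathrm{II}$, and $c_k:=0$ if it has type $\mathrm I$ or $\mathrm{III}$. Then
\[E=\theta-a+\sum_kc_k,\]
where the sum runs over all blocks and converges absolutely.
\end{lem}
\begin{proof}
The table below lists the contributions of the $k$th block, divided by $\beta^{-n_k}$, with $r=r_k$. The two middle columns are read off from Lemma \ref{block_lem}; they are unaffected by reflection.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{type} & \rho([-a,a]) & \rho(D) & E\\ \hline
\mathrm{I} & 1+1+\beta^{-3}=\sqrt5 & \frac{\beta-2b}{\beta}=1-\frac{2a}{\beta^2} & (1-\beta^{-3})(\theta-a)\\
\mathrm{II} & 1+\beta^{-2}=\sqrt5/\beta & r-b=r-\frac a\beta & (1-\beta^{-2})(\theta-a)+(r-\theta)\\
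\mathrm{III} & 1+\beta^{-2}=\sqrt5/\beta & r-b+\frac{\beta-\beta r-b}{\beta}=1-a & \theta-a
\end{array}
\]
The last column follows from the identities
\[\frac{\sqrt5}5=1-\frac{2\theta}{\beta^2},\qquad\frac{\sqrt5}{5\beta}=\theta-\frac\theta\beta=1-\theta,\qquad\frac2{\beta^2}=1-\beta^{-3},\qquad\frac1\beta=1-\beta^{-2}.\]
In all three cases, then, the $k$th block contributes $(\beta^{-n_k}-\beta^{-n_{k+1}})(\theta-a)+c_k$ to $E$, where $\beta^{-\infty}=0$. The first terms telescope to $\theta-a$, and $|c_k|\le\beta^{-2k}$.
\end{proof}

\begin{prop}\label{sign_prop}
We have $E=0$ if $a\in[\theta,\eta]$, and $E>0$ otherwise.
\end{prop}
\begin{proof}
By (\ref{fixed}), the threshold for type II is $1-b/\beta=\theta+(\theta-a)/\beta^2$. If $a<\theta$, then $r_0=a$ has type III, and $E=\theta-a>0$.

Suppose $a\ge\theta$. Then every $r_k\ge\theta$ has type II. In particular $c_0=a-\theta\ge0$, and $E=\sum_{k\ge1}c_k$. If $c_k<0$, then $r_k$ has type II and lies in $(1/\beta,\theta)$, so
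\[r_{k+1}-\theta=-\beta^2(r_k-\theta)>0\qquad\text{and}\qquad n_{k+1}=n_k+2.\]
Hence $r_{k+1}$ has type II as well, and
\[c_{k+1}=-c_k.\]
After these disjoint pairs of terms are deleted, what remains is
\[E=\sum_{k\in U}c_k,\qquad\text{where}\qquad U:=\{k\ge1\ |\ c_k>0\text{ and }c_{k-1}\ge0\}.\]

If $a>\eta$, then $r_1=\beta^2a-\beta>\theta$, so $1\in U$ and $E>0$.

If $a\le\eta$, consider a block $k\ge1$ with $c_{k-1}\ge0$. Either $r_{k-1}$ has type I, and then $r_k\le\beta^2a-\beta\le\theta$; or it has type II and lies in $[\theta,a]\subset[\theta,\eta]$, and again $r_k\le\theta$. In both cases $c_k\le0$. So $U$ is empty and $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{freq_thm}]
Existence of the frequency, its continuity and its monotonicity on each $I_{\mathbf d}$ were shown in \S\ref{frequencies}. For $\alpha>1$, equation (\ref{excess}) and Proposition \ref{sign_prop} give $\mathfrak f(\alpha)\le3/4$, with equality if and only if $\alpha\in[1/\eta,1/\theta]=[1/2+1/\beta,1+1/\beta^2]$. Lastly, $\mathfrak f(1)=1/\beta<3/4$.
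\end{proof}

\begin{thebibliography}{10}

\bibitem{BCK}
\textsc{Bruin, H., Carminati, C., and Kalle, C.}
Matching for generalised $\beta$-transformations.
\textit{Indag. Math. 28} (2017), 55--73.

\bibitem{BCMP}
\textsc{Bruin, H., Carminati, C., Marmi, S., and Profeti, A.}
Matching in a family of piecewise affine maps.
\textit{Nonlinearity 32} (2019), 172--208.

\bibitem{DK}
\textsc{Dajani, K., and Kalle, C.}
Invariant measures, matching and the frequency of 0 for signed binary expansions.
\textit{Publ. Res. Inst. Math. Sci. 56} (2020), 701--742.

\bibitem{DS}
\textsc{Dajani, K., and Sanderson, S.}
Ergodic properties of a parameterised family of symmetric golden maps: the matching phenomenon revisited.
\textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26} (2025), 1101--1154.
References are to the version arXiv:2301.08623.

\bibitem{FS}
\textsc{Frougny, C., and Steiner, W.}
Minimal weight expansions in Pisot bases.
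\textit{J. Math. Cryptol. 2} (2008), 365--392.

\bibitem{KS}
\textsc{Kalle, C., and Steiner, W.}
Beta-expansions, natural extensions and multiple tilings associated with Pisot units.
\textit{Trans. Amer. Math. Soc. 364} (2012), 2281--2318.

\bibitem{K}
\textsc{Kopf, C.}
Invariant measures for piecewise linear transformations of the interval.
\textit{Appl. Math. Comput. 39} (1990), 123--144.

\bibitem{LY}
\textsc{Lasota, A., and Yorke, J.~A.}
On the existence of invariant measures for piecewise monotonic transformations.
\textit{Trans. Amer. Math. Soc. 186} (1973), 481--488.

\bibitem{LiY}
\textsc{Li, T.-Y., and Yorke, J.~A.}
Ergodic transformations from an interval into itself.
\textit{Trans. Amer. Math. Soc. 235} (1978), 183--192.

\bibitem{P}
\textsc{Parry, W.}
On the $\beta$-expansions of real numbers.
\textit{Acta Math. Acad. Sci. Hungar. 11} (1960), 401--416.

\end{thebibliography}

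\end{document}
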